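\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wh}{\mathscr{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\e}{\epsilon}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
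\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Var}{\operatorname{Var}}

\title{Integrable $J$-Hermitian determinantal point processes:\\ balanced rigidity, Palm hierarchy and Olshanski's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every determinantal point process with an integrable $J$-Hermitian projection kernel is balanced rigid, with no decay assumption. For integrable kernels of rank two, Hermitian or $J$-Hermitian, continuous or discrete, we compute all Palm measures and solve Olshanski's equivalence problem. Two such processes are either equivalent or mutually singular. They are equivalent exactly when their kernels differ, up to a gauge transformation, by a Hilbert--Schmidt operator of index zero, and their Hellinger integral is given by a Fredholm determinant.

For the Whittaker processes $\Wh_{z,z'}$ this extends both theorems of Bufetov and Qiu to all admissible parameters. Moreover, a Palm measure of $\Wh_{z,z'}$ of any charge $k$ is the product of $\Wh_{z-k,z'-k}$ and an explicit multiplicative functional.

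\medskip\noindent\textbf{Keywords.} Determinantal point processes; $J$-Hermitian kernels; integrable kernels; Whittaker kernels; Palm measures; balanced rigidity; quasi-free states.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Palm measures and charge}

A determinantal process with a $J$-Hermitian kernel describes particles of two opposite charges. Bufetov and Qiu \cite{BQ} discovered that, for such processes, the charge takes over the role of the number of particles. The charge of a region is determined by the configuration outside it (\emph{balanced rigidity}), and Palm measures of total charge zero are equivalent to the process itself (\emph{balanced Palm equivalence}). Their first theorem needs a pointwise decay bound on the kernel. The second needs a bounded $L$-operator. For the Whittaker kernels, each hypothesis restricts the parameters.

We show that the integrable form of the kernel suffices for both conclusions. Palm equivalence then turns out to be a special case of a dichotomy of Kakutani type, valid for any two integrable projection kernels of rank two.

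\subsection{Main results for Whittaker kernels}

A pair $(z,z')$ is \emph{admissible} if $z'=\bar z\in\C\setminus\Z$, or if $z,z'\in(m,m+1)$ for some $m\in\Z$. Put $\nu=\frac{z-z'}2$ and $s_n=\frac{z+z'-1}2+n$. For $n\in\Z$ and $x>0$ set
\begin{equation}\label{phi}
\varphi_n(x)=\frac{W_{s_n,\nu}(x)}{\sqrt{\Gamma(z+n)\Gamma(z'+n)\,x}},\qquad
\varphi_n(-x)=\frac{(-1)^n\,W_{-s_n,\nu}(x)}{\sqrt{\Gamma(1-z-n)\Gamma(1-z'-n)\,x}},
\end{equation}
where $W$ is the Whittaker function. In this notation the Whittaker kernel of Borodin and Olshanski \cite[\S5]{BO} reads
\begin{equation}\label{whit}
\mathcal K_{z,z'}(x,y)=\sgn(x)\sqrt{zz'}\;\frac{\varphi_1(x)\varphi_0(y)-\varphi_0(x)\varphi_1(y)}{x-y},\qquad x,y\in\R^*=\R\setminus\{0\}.
\end{equation}
It is the correlation kernel of a point process $\Wh_{z,z'}$ on $\R^*$. By the construction of this process \cite[(5.5)]{BO}, almost every configuration $X$ satisfies $\sum_{x\in X}|x|<\infty$.

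\begin{thmA}
Let $(z,z')$ be any admissible pair, and let $B\subset\R^*$ be a Borel set at positive distance from the origin. Then $\#(X\cap B\cap\R_+)-\#(X\cap B\cap\R_-)$ coincides $\Wh_{z,z'}$-almost surely with a measurable function of $X\setminus B$.
\end{thmA}

The \emph{charge} of a tuple $\p=(p_1,\dots,p_m)$ is $k(\p)=\sum_j\sgn p_j$. We write $\Wh^\p_{z,z'}$ for the reduced Palm measure at $\p$, and allow $\p$ to be empty. The product
\[
\Theta_p(X)=\prod_{x\in X}\Bigl|1-\frac xp\Bigr|^{2\sgn(xp)}
\]
converges absolutely when $\sum_{x\in X}|x|<\infty$ and $p\notin X$.

\begin{thmB}
Let $(z,z')$ and $(w,w')$ be any admissible pairs. For Lebesgue-almost all tuples $\p$ and $\q$, of charges $k$ and $l$, the following hold.
\begin{enumerate}
\item[(i)] $\Wh^\p_{z,z'}=C\,\Theta_{p_1}\cdots\Theta_{p_m}\cdot\Wh_{z-k,z'-k}$, where $C\in(0,\infty)$ is a normalizing constant.
\item[(ii)] The measures $\Wh^\p_{z,z'}$ and $\Wh^\q_{w,w'}$ are equivalent if $\{z-k,z'-k\}=\{w-l,w'-l\}$, and mutually singular otherwise.
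\end{enumerate}
\end{thmB}

In \cite{BQ}, Theorem A is proved for $z'=\bar z\notin\R$, and Theorem B(i), with a regularized product, for $k=0$ and $|z+z'|<1$. The case of empty tuples in (ii) goes back to Kerov, Olshanski and Vershik \cite{KOV}.

\subsection{Main results for general $J$-Hermitian kernels}

Fix a finite subset $\Sigma$ of the circle $\overline\R=\R\cup\{\infty\}$; particles may accumulate only at $\Sigma$. The phase space is a Borel set $E=E_+\sqcup E_-\subset\R\setminus\Sigma$ with a $\sigma$-finite measure $\mu$. We assume that neither of $E_\pm$ meets the closure of the other. The Hermitian case $E_-=\varnothing$ is allowed. Let $\chi_\pm$ be the indicators of $E_\pm$, and let $\e=\chi_+-\chi_-$. The charge of a tuple is $k(\p)=\sum_j\e(p_j)$.

A Borel set $\Lambda\subset E$ is \emph{local} if its closure in $\overline\R$ misses $\Sigma$. The space $\Conf(E)$ consists of the subsets of $E$ that meet every local set in finitely many points. Functions on $E$ are identified with multiplication operators on $L^2(E,\mu)$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

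\begin{con}\label{c1}
The operator $\widehat K=\e K+\chi_-$ is an orthogonal projection, and $\|\chi_\Lambda K\|_2<\infty$ for every local $\Lambda$.
\end{con}

Such a $K$ has a $J$-Hermitian kernel, whose diagonal is $K(x,x)=\int|K(x,y)|^2d\mu(y)$. By Lytvynov's theorem \cite{Ly} it defines a unique determinantal process $\PP_K$. A \emph{gauge transformation} $K\mapsto\phi K\bar\phi$, with $\phi$ measurable and $|\phi|=1$, does not change $\PP_K$.

\begin{con}[integrability of rank $r$]\label{c2}
There are measurable functions $F_j,G_j$ such that $(x-y)K(x,y)=\sum_{j=1}^rF_j(x)G_j(y)$ almost everywhere.
\end{con}

\begin{con}\label{c3}
The kernel $K$ satisfies Conditions \ref{c1} and \ref{c2} with $r=2$, and $H=\Ran\widehat K$ is \emph{non-degenerate}: $H$ and $H^\perp$ are infinite-dimensional, and neither contains $L^2(S)$ for a set $S$ of positive measure.
\end{con}

For non-atomic $\mu$, the requirement on $L^2(S)$ just says that $K(x,x)>0$ almost everywhere, which can be arranged by shrinking $E$. With this proviso, Condition \ref{c3} holds for the $L$-processes of \cite{BQ}, whose kernels are integrable by \cite{IIKS}. It also holds for the sine, Airy, Bessel and gamma kernels.

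\subsubsection{Theorem A for general kernels}

For $\sigma\in\R$ and $0<\delta<1$ put
\[
u_{\sigma,\delta}(x)=\frac{x-\sigma-i\delta}{x-\sigma+i\delta},\qquad u_{\infty,\delta}(x)=\frac{\delta x-i}{\delta x+i}.
\]

\begin{thm}\label{t-rigid}
Let $K$ satisfy Condition \ref{c1} and
\begin{equation}\label{bound}
\sup_{0<\delta<1}\|[u_{\sigma,\delta},\widehat K]\|_2<\infty\qquad\text{for every }\sigma\in\Sigma.
\end{equation}
The bound \eqref{bound} holds for every integrable kernel, of any rank. Then, for every local $B$, the charge $\sum_{x\in X\cap B}\e(x)$ is $\PP_K$-almost surely a measurable function of $X\setminus B$. Palm measures of $\PP_K$ at almost all tuples of different charges are mutually singular.
\end{thm}

The decay hypothesis of \cite{BQ} also implies \eqref{bound}; see Remark \ref{r-decay}.

\subsubsection{Theorem B for general kernels}

We call $F$ a \emph{regularization} of a sequence of random variables $F_n$ if $c_nF_n\to F$ in probability for some constants $c_n$, and $F$ is not almost surely zero. It is unique up to a constant factor. Let $\eta_n$ be the cut-off functions of Lemma \ref{l-cut} below.

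\begin{thm}\label{t-palm}
Let $K$ satisfy Condition \ref{c3}. There are pairwise singular determinantal processes $\PP_k$, $k\in\Z$, with $\PP_0=\PP_K$ and the following properties. For almost every $p$ and with respect to each $\PP_k$, the products
\[
\prod_{x\in X}\Bigl(\frac{(x-p)^2}{1+x^2}\Bigr)^{\e(p)\e(x)\eta_n(x)}
\]
have a regularization $\overline\Psi_p$, almost surely positive on $\{p\notin X\}$. For almost every tuple $\p$,
\begin{equation}\label{palm}
\PP_K^\p=C\,\overline\Psi_{p_1}\cdots\overline\Psi_{p_m}\cdot\PP_{-k(\p)}.
\end{equation}
In particular, if $\mu$ is non-atomic, two Palm measures are equivalent if and only if their charges agree, and those of charge zero are equivalent to $\PP_K$.
\end{thm}

\subsubsection{The dichotomy}

For orthogonal projections $\Pi,\Pi'$ with ranges $H,H'$ and $\|\Pi-\Pi'\|_2<\infty$, set
\[
\ind(\Pi',\Pi)=\dim(H'\cap H^\perp)-\dim(H\cap H'^\perp),\qquad
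\mathsf D(\Pi,\Pi')=\det\bigl(1-(\Pi-\Pi')^2\bigr)^{1/4}.
\]
Put $\mathsf D(\Pi,\Pi')=0$ if $\|\Pi-\Pi'\|_2=\infty$. Note that $\mathsf D>0$ forces the index to vanish. Let $\mathcal B_S$ denote the $\sigma$-algebra generated by $X\cap S$.

\begin{thm}\label{t-dich}
Let $K$ and $K'$ satisfy Condition \ref{c3} on the same phase space.
\begin{enumerate}
\item[(i)] The measures $\PP_K$ and $\PP_{K'}$ are either equivalent or mutually singular. They are equivalent if and only if, for some gauge $\phi$,
\[
\|K-\phi K'\bar\phi\|_2<\infty\quad\text{and}\quad\ind(\phi\widehat{K'}\bar\phi,\widehat K)=0.
\]
\item[(ii)] The Hellinger integral is
\[
\int\sqrt{d\PP_K\,d\PP_{K'}}=\max_\phi\mathsf D(\widehat K,\phi\widehat{K'}\bar\phi).
\]
\item[(iii)] Let $\mu$ be Lebesgue measure. In (i) and (ii), $\phi$ can be taken constant on every interval of $E_+$ or $E_-$ on which both kernels are real, continuous and positive on the diagonal.
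\item[(iv)] Let $\mu$ be non-atomic and the two measures equivalent. There is a function $w:E\to(0,\infty)$ such that, for any increasing sequence of local sets $\Lambda_n$ eventually containing each local set,
\[
\frac{d\PP_{K'}}{d\PP_K}=\lim_{n\to\infty}\frac{M_n}{\E_{\PP_K}(M_n\mid\mathcal B_{E\setminus\Lambda_n})}\quad\text{a.s.},\qquad M_n(X)=\prod_{x\in X\cap\Lambda_n}w(x).
\]
\end{enumerate}
\end{thm}

Thus no gauge is needed for real continuous Hermitian kernels with positive diagonal on an interval. In that case the criterion is that $K-K'$ be Hilbert--Schmidt of index zero, and the Hellinger integral equals $\det(1-(K-K')^2)^{1/4}$.

\begin{rem}
Theorems \ref{t-palm} and \ref{t-dich} fail in rank four. Take a Bessel process on $E_+=\R_+$ and an independent reflected copy on $E_-=\R_-$. The Palm kernel at $(p,q)\in E_+\times E_-$ is a finite-rank perturbation of index zero. Yet the Palm measure is singular to the process, by Theorem \ref{t-rigid} applied to one factor. We do not propose a criterion for higher rank or for non-integrable kernels.
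\end{rem}

\subsection{Olshanski's problem}

Olshanski \cite{O2} asked how to decide from the kernels whether two determinantal measures are equivalent or singular, and how to find the density. Theorem \ref{t-dich} answers the first question under Condition \ref{c3}, and the second for non-atomic $\mu$. The closest earlier results are the following.

\begin{itemize}
\item \textbf{Quasi-free states.} Olshanski \cite{O3} proposed to reduce the problem to the Hilbert--Schmidt criterion for fermionic quasi-free states, by singling out a canonical kernel. He carried this out for discrete orthogonal polynomial ensembles and some of their limits, and left the continuous case open. Our proof of Theorem \ref{t-dich} follows this idea, though not his construction. Neretin \cite{N} embedded $L^2(\PP_K)$ in a fermionic Fock space and asked about surjectivity; compare Proposition \ref{p-cyclic}. Alshehri and Lytvynov \cite{AL} realized $J$-Hermitian processes as spectral measures of particle densities.

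\item \textbf{Integrable Hermitian kernels.} Bufetov \cite{B2} proved the equivalence of Palm measures of the same order for smooth integrable projection kernels, under a growth condition on $K(x,x)$. We borrow from that work the use of the division property (see also \cite{BuR}) and of regularized multiplicative functionals.

\item \textbf{Palm hierarchies.} Analogues of Theorem B(i) are known for the gamma kernel \cite{BuO} and the confluent hypergeometric kernel \cite{B3}.

\item \textbf{Rigidity.} Hermitian integrable kernels are treated in \cite{B1} under growth assumptions, and kernels of de Branges spaces in \cite{BuS}. The variance criterion is due to Ghosh and Peres \cite{GP}. The passage from bounded to small variance by averaging over scales appears in \cite{GP,CN}.
\end{itemize}

\subsection{Organization of the paper and schemes of proofs}

Section \ref{s-pre} recalls Palm measures and the Fock representation. Section \ref{s-rigid} proves rigidity. The point is that $[u_{\sigma,\delta},\widehat K]$ has bounded rank and bounded norm, and hence bounded Hilbert--Schmidt norm.

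In Section \ref{s-palm} we show that removing a particle from a Fock vacuum amounts to multiplying another vacuum by a multiplicative functional. This gives Theorem \ref{t-palm}, and identifies each charge sector of the Fock space with $L^2(\PP_k)$. In Section \ref{s-dich} we show that multiplication by $\sqrt{d\PP_{K'}/d\PP_K}$ intertwines the two Fock representations, which gives Theorem \ref{t-dich}. Theorems A and B are deduced in Section \ref{s-whit}. The computations with Whittaker functions are in the Appendix.

\section{Preliminaries}\label{s-pre}

Throughout, $K$ satisfies Condition \ref{c1}, $\Pi=\widehat K$ and $H=\Ran\Pi$. Any one of $K,\Pi,H$ determines the other two, and we use matching primes and subscripts. Scalar products are linear in the first argument.

\subsection{Twisted statistics and Palm measures}

For bounded $f$, the commutator $[f,\Pi]$ has kernel $\e(x)(f(x)-f(y))K(x,y)$. If $f$ also has local support, the statistic $T[f](X)=\sum_{x\in X}\e(x)f(x)$ satisfies \cite[\S3]{BQ}
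\begin{equation}\label{var}
\Var T[f]=\tfrac12\iint|f(x)-f(y)|^2|K(x,y)|^2\,d\mu(x)\,d\mu(y)=\tfrac12\|[f,\Pi]\|_2^2 .
\end{equation}
For local $\Lambda$, the count $\#_\Lambda=\#(X\cap\Lambda)$ has all exponential moments, since the process is Hermitian determinantal on each of $E_\pm$.

The reduced Campbell measure of a finite measure $\PP$ on $\Conf(E)$ is defined by $\int u\,dC_\PP=\int\sum_{t\in X}u(t,X\setminus t)\,d\PP$. It satisfies
\begin{equation}\label{camp}
C_{F\PP}=F(X\cup t)\,C_\PP,\qquad C_{\PP_K}(dt,dX)=K(t,t)\,\mu(dt)\,\PP_K^t(dX).
\end{equation}
Palm measures at tuples are obtained by iteration. They are defined almost everywhere with respect to the correlation measures.

Put $\kappa_t=\e(\cdot)K(\cdot,t)$. This is a column of $\Pi$ for $t\in E_+$, and of $\Pi-1$ for $t\in E_-$. So, for almost every $t$, it lies in $H$ or $H^\perp$ respectively, and $\|\kappa_t\|^2=K(t,t)$. The Palm measure $\PP_K^t$ is determinantal with kernel $K(x,y)-K(x,t)K(t,y)/K(t,t)$ \cite{ST}. The corresponding subspace is \cite[\S4.1]{BQ}
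\begin{equation}\label{Ht}
H^t=H\ominus\C\kappa_t\quad(t\in E_+),\qquad H^t=H\oplus\C\kappa_t\quad(t\in E_-).
\end{equation}

We shall often use the following observation. If $c_nF_n$ and $c_n'F_n$ converge to finite non-zero limits on a common set of positive measure, then $c_n'/c_n$ converges, and the two limits are proportional on that set.

\subsection{The Fock representation}

Let $a^*(f)$, $f\in L^2(E,\mu)$, be linear in $f$ and satisfy the canonical anticommutation relations $\{a(f),a(g)\}=0$ and $\{a(f),a^*(g)\}=\langle g,f\rangle$. A \emph{vacuum} of a closed subspace $H'$ is a non-zero vector annihilated by $a^*(f)$ for $f\in H'$ and by $a(f)$ for $f\perp H'$.

There is an irreducible representation of these relations containing a unit vacuum $\Omega$ of $H$. Its space is graded, $\F=\bigoplus_{k\in\Z}\F^k$, with $\Omega\in\F^0$ and $a^*(f)\F^k\subset\F^{k+1}$. We use the following classical theorem \cite{SS}, \cite[Ch.~10]{Th}.

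\begin{thm}[Shale--Stinespring]\label{t-SS}
A closed subspace $H'$ has a vacuum in $\F$ if and only if $\|\Pi'-\Pi\|_2<\infty$. The vacuum is then unique up to a scalar and lies in $\F^k$ with $k=\ind(\Pi',\Pi)$. Unit vacua satisfy $|\langle\Omega_{H'},\Omega_{H''}\rangle|=\mathsf D(\Pi',\Pi'')$.
\end{thm}

In terms of the principal angles $\theta_j$ between the two subspaces, both sides of the last formula equal $\prod\cos\theta_j$. We call $H'$ \emph{close} to $H$ if $\|\Pi'-\Pi\|_2<\infty$. Then $K'$ also satisfies Condition \ref{c1}.

The operators $b(f)=a(\chi_+f)+a^*(\chi_-\bar f)$ again satisfy the anticommutation relations. They annihilate particles of either charge. The next lemma is a version of the main result of \cite{AL}.

\begin{lem}\label{l-fock}
There is a projection-valued measure on $\Conf(E)$ acting in $\F$ and preserving every $\F^k$. Identify Borel functions of $X$ with the corresponding operators, and call the spectral measure of a vector its \emph{law}. Then:
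\begin{enumerate}
\item[(i)] If $\#_\Lambda$ has finite mean under the law of $\Xi$, there is a function $t\mapsto b(t)\Xi$ in $L^2(\Lambda;\F)$ with $b(f)\Xi=\int\bar f(t)\,b(t)\Xi\,d\mu(t)$ for $f\in L^2(\Lambda)$. The law of $b(t)\Xi$ is carried by $\{t\notin X\}$. If $\Xi'$ and $F\Xi$ are also such vectors and $u$ is bounded, then
\begin{gather}
b(t)F\Xi=F(\cdot\cup t)\,b(t)\Xi,\label{f1}\\
\int_\Lambda\langle u(t,\cdot)b(t)\Xi,b(t)\Xi'\rangle\,d\mu(t)=\Bigl\langle\sum_{t\in X\cap\Lambda}u(t,X\setminus t)\,\Xi,\;\Xi'\Bigr\rangle,\label{f2}
\end{gather}
the last expression being understood as a sesquilinear form.
\item[(ii)] If $H'$ is close to $H$, the law of $\Omega_{H'}$ is $\PP_{K'}$. For almost every $t$ we have $\|b(t)\Omega_{H'}\|^2=K'(t,t)$, and $b(t)\Omega_{H'}$, if non-zero, is a vacuum of $H'^{\,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be local. Take an orthonormal basis $(e_j)$ of $L^2(\Lambda)$ with each $e_j$ supported in $E_+$ or in $E_-$. Then $\sum\|b(e_j)\Omega\|^2=\int_\Lambda K(x,x)\,d\mu<\infty$. By the anticommutation relations, the same series converges on every polynomial in the $a(f),a^*(f)$ applied to $\Omega$. A representation in which this series converges on a dense set is a multiple of the standard Fock representation \cite[Theorem 5.2.14]{BR}.

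Hence vectors of $\F$ are sequences of antisymmetric functions $\Xi_n$ on $\Lambda^n$ with values in an auxiliary Hilbert space, and $(b(t)\Xi)_{n-1}=\sqrt n\,\Xi_n(t,\cdot)$. Let functions of $X\cap\Lambda$ act by multiplication. This action is generated by the number operators, of the form $\sum b^*(e_j)b(e_j)$, of subsets of $\Lambda$. So it is consistent in $\Lambda$, preserves the grading, and defines a projection-valued measure. The formulas in (i) are immediate for functions depending on a local part of $X$, and extend by approximation.

Since $a(f)\Omega_{H'}=a(\Pi'f)\Omega_{H'}$ and $a^*(f)\Omega_{H'}=a^*((1-\Pi')f)\Omega_{H'}$, we have
\begin{equation}\label{bt}
b(t)\Omega_{H'}=a(\kappa'_t)\Omega_{H'}\quad(t\in E_+),\qquad b(t)\Omega_{H'}=-a^*(\kappa'_t)\Omega_{H'}\quad(t\in E_-).
\end{equation}
This gives the second assertion of (ii). Iterating it and using the Schur complement formula, we get $\|b(t_m)\cdots b(t_1)\Omega_{H'}\|^2=\det(K'(t_i,t_j))$. The left side is the $m$-th correlation function of the law of $\Omega_{H'}$.
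\end{proof}

\begin{rem}[duality]\label{r-dual}
Exchange $E_+$ with $E_-$, replace $H$ by $\widetilde H=\{\bar f:f\perp H\}$, and replace $a(f)$ by $a^*(\bar f)$. This turns $K(x,y)$ into its complex conjugate and reverses the grading. It does not change the operators $b(f)$, the vacua or the projection-valued measure.
\end{rem}

\section{Balanced rigidity}\label{s-rigid}

\begin{lem}\label{l-rank}
If $K$ is integrable of rank $r$, then $[(x-\zeta)^{-1},\Pi]$ has rank at most $r$ for every $\zeta\notin\R$, and \eqref{bound} holds.
\end{lem}

\begin{proof}
The kernel of this commutator is $-\e(x)\sum_jF_j(x)G_j(y)/((x-\zeta)(y-\zeta))$. So its compressions to local sets have rank at most $r$, and so does the commutator itself. Each $u_{\sigma,\delta}$ is unimodular and has the form $1+c\,(x-\zeta)^{-1}$. Hence $[u_{\sigma,\delta},\Pi]$ has rank at most $r$ and norm at most $2$. Its Hilbert--Schmidt norm is at most $2\sqrt r$.
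\end{proof}

\begin{lem}\label{l-cut}
Assume \eqref{bound}. There are functions $\eta_n:E\to[0,1]$ with local supports, equal to $1$ on any given local set for large $n$, such that $\|[\eta_n,\Pi']\|_2\to0$ for every $H'$ close to $H$. One sequence can be chosen for any two given kernels satisfying \eqref{bound}.
\end{lem}

\begin{proof}
Let $\psi:[0,2]\to[0,1]$ be a Lipschitz function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,2]$. Put
\[
\theta_\delta(x)=\prod_{\sigma\in\Sigma}\psi\bigl(|u_{\sigma,\delta}(x)-u_{\sigma,\delta}(\sigma)|\bigr).
\]
This function has local support. As $\delta\to0$, the argument of $\psi$ tends to $2$ uniformly away from $\sigma$. So $\theta_\delta=1$ on any given local set for small $\delta$. Moreover,
\[
|\theta_\delta(x)-\theta_\delta(y)|\le C\sum_\sigma|u_{\sigma,\delta}(x)-u_{\sigma,\delta}(y)|.
\]
By \eqref{bound}, the functions $(\theta_\delta(x)-\theta_\delta(y))K(x,y)$ are bounded in $L^2(E^2)$. They tend to zero pointwise, hence weakly. By Mazur's lemma, some convex combination $\eta_n$ of the $\theta_\delta$ with $\delta<1/n$ satisfies $\|[\eta_n,\Pi]\|_2<1/n$.

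For two kernels, apply the same argument to $|K|+|K'|$. Finally, if $\Pi'-\Pi$ is Hilbert--Schmidt, then $\|[\eta_n,\Pi'-\Pi]\|_2\to0$ by dominated convergence.
\end{proof}

\begin{lem}\label{l-sing}
Assume \eqref{bound}. Let $\Pi'$ and $\Pi''$ be projections that differ from $\Pi$ by operators of finite rank, with $\tr(\Pi'-\Pi'')\ne0$. Then $\PP_{K'}$ and $\PP_{K''}$ are mutually singular.
\end{lem}

\begin{proof}
By \eqref{var}, the variance of $T[\eta_n]$ tends to zero under both measures. The difference of its two means is $\tr\bigl(\eta_n(\Pi'-\Pi'')\bigr)$, which tends to $\tr(\Pi'-\Pi'')$. So, along a subsequence, $T[\eta_n]-\E_{\PP_{K''}}T[\eta_n]$ has different almost sure limits under the two measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rigid}]
For large $n$, the charge of $B$ equals $T[\eta_n]-T[\eta_n\chi_{E\setminus B}]$. Since $\Var T[\eta_n]\to0$, it is the limit in $L^2(\PP_K)$ of $\E T[\eta_n]-T[\eta_n\chi_{E\setminus B}]$. These are functions of $X\setminus B$.

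By \eqref{Ht}, the projection of $\PP_K^\p$ differs from $\Pi$ by a finite-rank operator of trace $-k(\p)$. Lemma \ref{l-sing} gives the last assertion.
\end{proof}

\begin{rem}\label{r-decay}
In \cite{BQ}, $\Sigma=\{\infty\}$, and it is assumed that $|K(x,y)|^2\le\Phi(x-y)$ for $|x|,|y|\ge M$, where $\Phi\in L^1$ and $\int_{|t|>R}\Phi=O(1/R)$. This implies \eqref{bound}. The strips $|x|<M$ and $|y|<M$ contribute at most $8\int_{-M}^MK(x,x)\,dx$ to $\|[u_{\infty,\delta},\Pi]\|_2^2$. The rest contributes at most $C\int\min(\delta t^2,\delta^{-1})\Phi(t)\,dt=O(1)$.
\end{rem}

\section{Balanced Palm equivalence property}\label{s-palm}

In this section $K$ satisfies Condition \ref{c3}.

\subsection{The hierarchy of division subspaces}

Let $U=(x-i)/(x+i)$. Recall that the reducing subspaces of $U$ are exactly the spaces $L^2(S)$.

\begin{defn}
A non-degenerate closed subspace $H$ is a \emph{division subspace} if $H\cap UH$ has codimension one both in $H$ and in $UH$. We then put
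\[
H^\downarrow=H\cap UH=\{f\in H:f/(x-i)\in H\},\qquad H^\uparrow=H+U^{-1}H.
\]
\end{defn}

The duality of Remark \ref{r-dual} preserves division subspaces and exchanges $\downarrow$ with $\uparrow$.

\begin{lem}\label{l-div}
The range of $\widehat K$ is a division subspace. If $H$ is a division subspace, then so are $H^\downarrow$ and $H^\uparrow$, and $(H^\downarrow)^\uparrow=(H^\uparrow)^\downarrow=H$.
\end{lem}

\begin{proof}
By Lemma \ref{l-rank}, the ranks of the blocks $(1-\Pi)U\Pi$ and $\Pi U(1-\Pi)$ add up to at most two. These ranks are the two codimensions in the definition. We have
\[
\tr(U\Pi U^*-\Pi)=\|(1-\Pi)U\Pi\|_2^2-\|\Pi U(1-\Pi)\|_2^2 .
\]
For local $\Lambda\subset E_\pm$, the operator $K_\Lambda=\chi_\Lambda K\chi_\Lambda$ is of trace class, and the compression of $U\Pi U^*-\Pi$ to $\Lambda$ is $\pm(UK_\Lambda U^*-K_\Lambda)$. This has trace zero. Exhausting $E$, we see that the left side above vanishes. So the two blocks have equal norms. They are not both zero, since $H$ does not reduce $U$. Hence each has rank one.

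Now let $H$ be any division subspace. Then $H^\downarrow$ and $UH^\downarrow$ are hyperplanes in $UH$. They are distinct, since otherwise $H^\downarrow$ would be a non-zero space $L^2(S)$ inside $H$. So their intersection has codimension one in each, and their sum is $UH$. The latter says that $H^\downarrow+U^{-1}H^\downarrow=H$. In particular, if all functions of $H^\downarrow$ vanish on a set $S$, then so do all functions of $H$. Thus $H^\downarrow$ is non-degenerate. The assertions about $H^\uparrow$ follow by duality.
\end{proof}

Define $H_0=H$, $H_{k-1}=H_k^\downarrow$ and $H_{k+1}=H_k^\uparrow$. The operator $\Pi_k-\Pi$ has finite rank and trace $k$. Let $\Omega_k\in\F^k$ be a unit vacuum of $H_k$, and let $\PP_k$ be its law. By Lemma \ref{l-sing}, the $\PP_k$ are pairwise singular. Put
\[
g_t(x)=\frac{x-t}{x-i}.
\]

\begin{lem}\label{l-Hp}
For every $k$ and almost every $p\in E_+$, the Palm subspace $H_k^p$ is the closure of $g_pH_{k-1}$.
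\end{lem}

\begin{proof}
We use only Condition \ref{c1} and the division property, so we drop the index $k$. The operator $R=[(x+i)^{-1},\Pi]$ has rank two. Let $\mathcal W$ be its range. Since $R$ anticommutes with $2\Pi-1$, we have $\Pi\mathcal W\subset\mathcal W$. Also $H^\downarrow=H\cap\ker R^*=H\cap\mathcal W^\perp$, whence $H\ominus H^\downarrow=\Pi\mathcal W$.

Clearly $g_pH^\downarrow\subset H$. For $h\in H$ we have $(1-\Pi)\bar g_ph=-(p+i)Rh\in\mathcal W$. Also, $h\perp g_pH^\downarrow$ if and only if $\Pi\bar g_ph\in\Pi\mathcal W$. Therefore
\[
N_p:=H\ominus\overline{g_pH^\downarrow}=\{h\in H:\bar g_ph\in\mathcal W\}.
\]
The column of the kernel of $R$ at $p$ is $-\bar g_p\kappa_p/(p+i)$. So $\kappa_p\in N_p$ for almost every $p\in E_+$, and $\kappa_p\ne0$ by non-degeneracy. It remains to show that $\dim N_p\le1$.

Let $v_1,v_2$ be a basis of $\mathcal W$, and let $\tau=(|v_1|^2+|v_2|^2)\mu$. We claim that $\tau$ is equivalent to $\mu$. If $v_1=v_2=0$ on $S$, then $\chi_SR=0$. So $\chi_S\Pi$ commutes with $(x+i)^{-1}$ and is a multiplication operator. It is then the indicator of a subset $S'\subset S$, with $L^2(S')\subset H$ and $L^2(S\setminus S')\subset H^\perp$. Hence $\mu(S)=0$.

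Multiplication by $\bar g_p$ is injective on $H$, because $H$ contains no non-zero function supported at $p$. If $\dim N_p=2$, then $\bar g_pN_p=\mathcal W$. This gives $\tau(\{p\})=0$ and $\int(x-p)^{-2}d\tau(x)<\infty$, so that $\tau([p-\delta,p+\delta])=O(\delta^2)$. The set of points $p$ at which a finite measure on the line has zero derivative is null for that measure. Hence $\dim N_p=1$ for almost every $p$.
\end{proof}

\subsection{Regularized multiplicative functionals}

The function $g_t$ takes no negative values, and the principal branch of $\log g_t$ is smooth on $\overline\R\setminus\{t\}$. Using this branch, for large $n$ put
\[
\Psi_{t,n}(X)=\prod_{x\in X}g_t(x)^{\e(t)\e(x)\eta_n(x)} .
\]
This product is finite, and it vanishes exactly when $t\in X$.

\begin{prop}\label{p-key}
For every $k$ there is a measurable function $\Phi_k(t,X)$ such that, for almost every $t$,
\begin{equation}\label{key}
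b(t)\Omega_k=\Phi_k(t,\cdot)\,\Omega_{k-\e(t)} .
\end{equation}
Here $\Phi_k(t,\cdot)$ is a regularization of $\Psi_{t,n}$ with respect to $\PP_{k-\e(t)}$, and it is almost surely non-zero on $\{t\notin X\}$.
\end{prop}

\begin{proof}
By duality we may assume that $t=p\in E_+$, and by relabelling that $k=0$. Write $\Psi[g]=\prod_{x\in X}g(x)^{\e(x)}$.

\medskip\noindent\textbf{Step 1: local multipliers.}
Let $g$ be bounded and equal to $1$ off a local set $\Lambda$, with $g^{-1}$ bounded on $E_-$. In the model of Lemma \ref{l-fock}, $\Psi[g]$ is the second quantization of the bounded function $\gamma=g^\e$. So $\Psi[g]b^*(f)=b^*(\gamma f)\Psi[g]$ and $b(f)\Psi[g]=\Psi[g]b(\bar\gamma f)$ on vectors for which $\#_\Lambda$ has all exponential moments. Treating $E_+$ and $E_-$ separately, we obtain
\[
a^*(gf)\Psi[g]=\Psi[g]a^*(f),\qquad a(f)\Psi[g]=\Psi[g]a(\bar gf).
\]
Hence, for $H'$ close to $H$, the vector $\Psi[g]\Omega_{H'}$ is either zero or a vacuum of $\overline{gH'}$.

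\medskip\noindent\textbf{Step 2: invertible multipliers.}
Let $g^{\pm1}$ be bounded, let $H'$ be any closed subspace, and let $H''=gH'$. The identities
\[
(1-\Pi')\Pi''=(1-\Pi')g\Pi'g^{-1}\Pi'',\qquad(1-\Pi'')\Pi'=(1-\Pi'')g(1-\Pi')g^{-1}\Pi'
\]
give
\begin{equation}\label{gH}
\|\Pi''-\Pi'\|_2\le C\|[g,\Pi']\|_2,
\end{equation}
where $C$ depends only on $\|g^{\pm1}\|_\infty$.

Let $h$ be a smooth function on the circle $\overline\R$. Then $|h(x)-h(y)|\le C|U(x)-U(y)|$, so $[h,\Pi']$ is Hilbert--Schmidt for every $H'$ close to $H$. Put $h_n=(1-\eta_n)h$. We have
\[
|h_n(x)-h_n(y)|\le\|h\|_\infty|\eta_n(x)-\eta_n(y)|+(1-\eta_n(y))|h(x)-h(y)| .
\]
Lemma \ref{l-cut} and dominated convergence give $\|[h_n,\Pi']\|_2\to0$ for all such $H'$.

By \eqref{gH}, the space $G=e^hH_{-1}$ is close to $H$. Again by \eqref{gH}, the projections onto $e^{\eta_nh}H_{-1}=e^{-h_n}G$ converge to the projection onto $G$ in Hilbert--Schmidt norm. By Step 1 and Theorem \ref{t-SS}, there are constants $c_n$ with $c_n\Psi[e^{\eta_nh}]\Omega_{-1}\to\Omega_G$. Thus $c_n\Psi[e^{\eta_nh}]$ converges in $L^2(\PP_{-1})$ to a function $F$ with $F\Omega_{-1}=\Omega_G$.

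By \eqref{var}, the centred statistics $T[\eta_nh]-\E T[\eta_nh]$ also converge in $L^2(\PP_{-1})$. So $F$ is proportional to the exponential of their limit, and $F\ne0$ almost surely.

\medskip\noindent\textbf{Step 3: the multiplier $g_p$.}
Choose a neighbourhood of $p$ whose closure misses $\Sigma$ and $E_-$. Write $g_p=g^\circ e^h$, where $h$ is smooth on $\overline\R$ and equals $\log g_p$ outside this neighbourhood. Then $g^\circ$ is as in Step 1, and $\Psi_{p,n}=\Psi[g^\circ]\Psi[e^{\eta_nh}]$ for large $n$.

So $\Psi[g^\circ]F$ is the limit in probability of $c_n\Psi_{p,n}$, and it is non-zero on $\{p\notin X\}$. This event has positive probability, because $H_{-1}$ is non-degenerate. By Step 1, the vector $\Psi[g^\circ]F\,\Omega_{-1}=\Psi[g^\circ]\Omega_G$ is a vacuum of $\overline{g_pH_{-1}}$. By Lemmas \ref{l-Hp} and \ref{l-fock}(ii), so is $b(p)\Omega_0$. The two vectors are therefore proportional.

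Finally, $\Phi_k$ can be chosen jointly measurable, since $t\mapsto b(t)\Omega_k$ is measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-palm}]
With respect to $\PP_l$, take $\overline\Psi_p=|\Phi_{l+\e(p)}(p,\cdot)|^2$. By \eqref{f2} and \eqref{key},
\begin{equation}\label{Ck}
C_{\PP_k}(dt,dX)=|\Phi_k(t,X)|^2\,\mu(dt)\,\PP_{k-\e(t)}(dX).
\end{equation}
This is \eqref{palm} for one point.

Suppose that $\PP_K^\p=F\,\PP_{-k}$ with $F=C\prod_j\overline\Psi_{p_j}$. By \eqref{camp} and \eqref{Ck}, the measure $\PP_K^{(\p,t)}$ is proportional to $F(X\cup t)\overline\Psi_t(X)\,\PP_{-k-\e(t)}$. Along a subsequence, the normalized products defining $F$ converge $\PP_{-k}$-almost surely. By \eqref{Ck}, they converge at $X\cup t$ for almost every $t$ and $\PP_{-k-\e(t)}$-almost every $X\not\ni t$. Adding a point $t\notin\p$ multiplies each product by a constant. So $F(X\cup t)$ is proportional to $\prod_j\overline\Psi_{p_j}(X)$, now regularized with respect to $\PP_{-k-\e(t)}$. This proves \eqref{palm} by induction.

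If $\mu$ is non-atomic, each $\overline\Psi_p$ is almost surely positive, which gives the last assertion.
\end{proof}

\subsection{The charge sectors}

\begin{prop}\label{p-cyclic}
For every $k$, the map $F\mapsto F\Omega_k$ is a unitary isomorphism of $L^2(\PP_k)$ onto $\F^k$.
\end{prop}

\begin{proof}
The map is isometric. Let $\mathcal C_k\subset\F^k$ be its range, and let $\mathcal C=\bigoplus_k\mathcal C_k$. The orthogonal projection onto each $\mathcal C_k$ commutes with all functions of $X$. Let $f$ be supported in a local set $\Lambda\subset E_\pm$. By \eqref{f1} and \eqref{key}, $b(f)F\Omega_k\in\mathcal C$ for bounded $F$. So $b(f)\mathcal C\subset\mathcal C$.

Now let $\Xi\perp\mathcal C$, and suppose that $\#_\Lambda$ is bounded under the law of $\Xi$. Such vectors are dense in $\mathcal C^\perp$. Let $G(t,\cdot)\Omega_{k\mp1}$ be the projection of $b(t)\Xi$ onto $\mathcal C_{k\mp1}$. Then $G(t,X)=0$ when $t\in X$. For bounded $u$, formula \eqref{f2} gives
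\[
\int_\Lambda\!\int u\,\Phi_k\,\overline G\;d\PP_{k\mp1}\,d\mu=\Bigl\langle\sum_{t\in X\cap\Lambda}u(t,X\setminus t)\,\Omega_k,\;\Xi\Bigr\rangle=0 .
\]
Since $\Phi_k\ne0$ on $\{t\notin X\}$, we get $G=0$. Hence $b(f)\mathcal C^\perp\subset\mathcal C^\perp$. So $\mathcal C$ reduces an irreducible representation, and $\mathcal C=\F$.
\end{proof}

\begin{cor}\label{c-ac}
Let $H'$ be any subspace close to $H$, with $\ind(\Pi',\Pi)=k$. Then $\PP_{K'}\ll\PP_k$. If $k=0$, then $\int\sqrt{d\PP_K\,d\PP_{K'}}\ge\mathsf D(\Pi,\Pi')$.
\end{cor}

\begin{proof}
We have $\Omega_{H'}=F\Omega_k$ for some $F$, so $\PP_{K'}=|F|^2\PP_k$. If $k=0$, then $\int|F|\,d\PP_0\ge|\langle\Omega_{H'},\Omega_0\rangle|=\mathsf D(\Pi,\Pi')$.
\end{proof}

\section{Equivalence and singularity: proof of Theorem \ref{t-dich}}\label{s-dich}

\subsection{The criterion and the Hellinger integral}

Condition \ref{c3} is gauge invariant. So Corollary \ref{c-ac}, applied in both directions, gives the sufficiency in (i) and the inequality $\ge$ in (ii). In particular, (ii) holds for mutually singular measures. From now on we assume that $\PP_K$ and $\PP_{K'}$ are not mutually singular.

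Primes mark the objects built from $K'$, in its own Fock space $\F'$. We use the same cut-offs $\eta_n$ for both kernels. Let $\rho_k$ be the density, with respect to $\PP_k$, of the absolutely continuous part of $\PP_k'$. Put $(k,l)=(0,-1)$ when $t\in E_+$, and $(k,l)=(-1,0)$ when $t\in E_-$.

\medskip\noindent\textbf{Step 1: comparison of Campbell measures.}
We claim that, for $\mu\otimes\PP_l$-almost every $(t,X)$,
\begin{equation}\label{mod}
\rho_k(X\cup t)\,|\Phi_k(t,X)|^2=\rho_l(X)\,|\Phi_k'(t,X)|^2 .
\end{equation}
By \eqref{Ck}, the right side is the density of the absolutely continuous part of $C_{\PP_k'}$ with respect to $\mu\otimes\PP_l$. By \eqref{camp}, the left side is the density of $C_{\rho_k\PP_k}$. The measure $\PP_k'-\rho_k\PP_k$ is carried by a $\PP_k$-null set $Z$. So its Campbell measure is carried by $\{t\notin X,\ X\cup t\in Z\}$. This set is $C_{\PP_k}$-null, and hence $\mu\otimes\PP_l$-null, because $\Phi_k\ne0$ on $\{t\notin X\}$. The claim follows.

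\medskip\noindent\textbf{Step 2: choice of gauge.}
On the set $\{\rho_l>0\}$ we have $\PP_l\ll\PP_l'$. Both $\Phi_k(t,\cdot)$ and $\Phi_k'(t,\cdot)$ are regularizations of the same sequence $\Psi_{t,n}$. Hence
\begin{equation}\label{ct}
\Phi_k'(t,\cdot)=c(t)\,\Phi_k(t,\cdot)\quad\text{on }\{\rho_l>0\},
\end{equation}
where $c$ is measurable and does not vanish. We set $c(t)=1$ if both sides vanish almost everywhere on this set.

Replacing $K'$ by $\phi K'\bar\phi$ amounts to replacing $a'(f)$ by $a'(\bar\phi f)$. This keeps the vectors $\Omega_k'$ and their laws, and multiplies $b'(t)$ by $\phi(t)^{\e(t)}$. Choose $\phi$ so that $c>0$, and keep the name $K'$ for the new kernel. Then \eqref{mod} becomes
\begin{equation}\label{sqrt}
\sqrt{\rho_k(X\cup t)}\;\Phi_k(t,X)=\sqrt{\rho_l(X)}\;\Phi_k'(t,X).
\end{equation}

\medskip\noindent\textbf{Step 3: intertwining.}
By Proposition \ref{p-cyclic}, the formula $V_j(F\Omega_j')=F\sqrt{\rho_j}\,\Omega_j$ defines a contraction $V_j:\F'^j\to\F^j$ for $j=0,-1$. Its adjoint is given by the same formula with the roles of $K$ and $K'$ exchanged.

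Let $f$ have local support in $E_+$ or $E_-$, with $(k,l)$ as above. By \eqref{f1}, \eqref{key} and \eqref{sqrt}, we have $b(f)V_k=V_lb'(f)$. The normalization $c>0$ is symmetric in the two kernels, so also $b'(f)V_k^*=V_l^*b(f)$. Take adjoints in the latter identity and recall the definition of $b$. We obtain, for $f$ supported in either of $E_\pm$ and hence for all $f$,
\[
a(f)V_0=V_{-1}a'(f),\qquad a^*(f)V_{-1}=V_0a'^*(f).
\]
Thus $a^*(f)a(f)V_0=V_0a'^*(f)a'(f)$.

\medskip\noindent\textbf{Step 4: conclusion.}
The vector $\Xi=V_0\Omega_0'=\sqrt{\rho_0}\,\Omega_0$ is non-zero. By Step 3, $a^*(f)a(f)\Xi=0$ for $f\perp H'$, and $a^*(f)a(f)\Xi=\|f\|^2\Xi$ for $f\in H'$. The first identity gives $a(f)\Xi=0$, and the second gives $a^*(f)\Xi=0$. So $\Xi$ is a vacuum of $H'$ lying in $\F^0$.

By Theorem \ref{t-SS}, $\Pi'-\Pi$ is Hilbert--Schmidt of index zero. By the sufficiency already proved, the two measures are equivalent. In particular $\|\Xi\|=1$, and
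\[
\int\sqrt{\rho_0}\,d\PP_K=\langle\Xi,\Omega_0\rangle=\mathsf D(\Pi,\Pi').
\]
This proves (i) and (ii).

\subsection{The gauge for continuous kernels}

We prove (iii) for the gauge $\phi$ of Step 2, writing $K'$ again for the original kernel. Let $I\subset E_\pm$ be an interval as in (iii). For $t,t'\in I$, let $N(X)$ be the number of particles between $t$ and $t'$. The arguments of $g_t(x)$ and $g_{t'}(x)$ differ by $\pm\pi$ for $x$ between $t$ and $t'$, and agree elsewhere. So, for almost all $(t,t')$,
\[
\Phi_0(t,X)\overline{\Phi_0(t',X)}=\lambda(t,t')\,(-1)^{N(X)}\,|\Phi_0(t,X)\Phi_0(t',X)|,\qquad|\lambda(t,t')|=1 .
\]

Let $(\Xi,L)$ be either $(\Omega_0,K)$ or $(\sqrt{\rho_0}\,\Omega_0,\phi K'\bar\phi)$. In both cases $b(t)\Xi=\beta(t,\cdot)\Omega_{\mp1}$, where $\beta$ is $\Phi_0$ times a positive function. Hence
\[
\langle b(t)\Xi,b(t')\Xi\rangle=\lambda(t,t')\,Q,\qquad Q=\int(-1)^{N}|\beta(t,\cdot)\beta(t',\cdot)|\,d\PP_{\mp1}.
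\]
By \eqref{bt}, the left side is $L(t,t')$ on $E_+$ and its conjugate on $E_-$. By the Cauchy--Schwarz inequality,
\[
Q\ge-\bigl(L(t,t)L(t',t')\,\PP_L^t(N\ge1)\bigr)^{1/2},\qquad\PP_L^t(N\ge1)\le\Bigl|\int_t^{t'}L(x,x)\,dx\Bigr| .
\]
On the other hand, $|Q|=|L(t,t')|$ is bounded away from zero near the diagonal. So $Q>0$ when $|t-t'|$ is small, uniformly on compact subsets of $I$.

For such pairs, $K(t,t')$ and $\phi(t)K'(t,t')\overline{\phi(t')}$ therefore have the same argument. Both $K$ and $K'$ are positive near the diagonal. Hence $\phi(t)=\phi(t')$ for almost all nearby pairs, and $\phi$ is almost everywhere constant on $I$.

\subsection{The Radon--Nikodym derivative}

We prove (iv). By duality we may assume that $\mu(E_+)>0$. In the gauge of Step 2, each $\Pi_k'-\Pi_k$ is Hilbert--Schmidt of index zero. So $\PP_k'$ and $\PP_k$ are equivalent for all $k$, by Corollary \ref{c-ac} applied in both directions. The proofs of \eqref{mod} and \eqref{ct} now give, for every $k$ and almost every $(t,X)$,
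\[
\rho_k(X\cup t)=w_k(t)\,\rho_{k-\e(t)}(X)
\]
with positive functions $w_k$. Adding two points in both orders, we find
\[
w_k(t)\,w_{k-\e(t)}(t')=w_k(t')\,w_{k-\e(t')}(t)\quad\text{almost everywhere}.
\]
Taking $t,t'\in E_+$ shows that $w_k/w_{k-1}$ is constant on $E_+$. Multiply the $\rho_k$ with $k\ne0,-1$ by constants so that $w_k=w_0$ on $E_+$ for all $k$. Taking $t\in E_+$ and $t'\in E_-$ then shows that $w_k$ does not depend on $k$ on $E_-$ either. Call the common function $w$. It equals $|c|^2$, with $c$ as in \eqref{ct}.

By iteration, $\PP_K$-almost surely,
\[
\rho_0(X)=M_n(X)\,\rho_{-k(X\cap\Lambda_n)}(X\setminus\Lambda_n).
\]
By Theorem \ref{t-rigid}, the last factor is $\mathcal B_{E\setminus\Lambda_n}$-measurable. Therefore
\[
\frac{M_n}{\E(M_n\mid\mathcal B_{E\setminus\Lambda_n})}=\frac{\rho_0}{\E(\rho_0\mid\mathcal B_{E\setminus\Lambda_n})}.
\]
The indicator of an event in $\bigcap_n\mathcal B_{E\setminus\Lambda_n}$ commutes with all $b(f)$, so it is a scalar by irreducibility. By the reverse martingale theorem, the denominator on the right tends to $1$. This completes the proof of Theorem \ref{t-dich}.\qed

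\section{Proofs of Theorems A and B}\label{s-whit}

Here $E_\pm=\R_\pm$, $\Sigma=\{0\}$, and $\mu$ is Lebesgue measure. Put $a=\frac{z+z'}2$ and $\varsigma=\sqrt{\sin\pi z\sin\pi z'}>0$. The next two lemmas are proved in the Appendix. The basis in the first comes from the representation theory of $\mathfrak{su}(1,1)$, cf.\ \cite{MR,Gr}. The limit in the second is the tail kernel of \cite[\S4]{O1}.

\begin{lem}\label{l-basis}
For every admissible pair, $(\varphi_n)_{n\in\Z}$ is an orthonormal basis of $L^2(\R)$, and $\mathcal K_{z,z'}$ satisfies Condition \ref{c3}. For every $k\in\Z$, the operator $\sgn^k\cdot\widehat{\mathcal K}_{z+k,z'+k}\cdot\sgn^k$ is the orthogonal projection onto the closed span of $\{\varphi_n:n\le k\}$.
\end{lem}

\begin{lem}\label{l-tail}
Let $x>0$, $y\ne x$ and $\xi=\log(x/|y|)$. As $\delta\to0^+$, the quantity $\delta(x-y)\mathcal K_{z,z'}(\delta x,\delta y)$ tends to
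\[
\frac{2\varsigma^2}{\pi}\,\frac{\sinh\nu\xi}{\sin2\pi\nu}\quad(y>0),\qquad
\frac\varsigma\pi\Bigl(\frac{\sin\pi a}{\sin\pi\nu}\sinh\nu\xi+\frac{\cos\pi a}{\cos\pi\nu}\cosh\nu\xi\Bigr)\quad(y<0).
\]
For $\nu=0$ these expressions are defined by continuity.
\end{lem}

Theorem A follows at once from Lemma \ref{l-basis} and Theorem \ref{t-rigid}.

\begin{proof}[Proof of Theorem B(i)]
Consider first a single point $p>0$. By Theorem \ref{t-palm}, $\PP_{-1}$ is equivalent to almost every $\Wh^p_{z,z'}$. So $\sum_{x\in X}|x|<\infty$ holds $\PP_{-1}$-almost surely. Write
\[
\frac{(x-p)^2}{1+x^2}=p^2\,\frac{(1-x/p)^2}{1+x^2}.
\]
The factor $p^2$ contributes $p^{2T[\eta_n]}$ to the products defining $\overline\Psi_p$. It disappears in the regularization, because $\Var T[\eta_n]\to0$. The remaining product converges absolutely. Hence, for almost every $p>0$,
\begin{equation}\label{Wp}
\Wh^p_{z,z'}=C_p\,\Theta_p\,F\cdot\PP_{-1},\qquad F(X)=\prod_{x\in X}(1+x^2)^{-\sgn x}.
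\end{equation}

Let $p\to+\infty$. By Lemma \ref{l-basis}, $\langle\kappa_p,\varphi_0\rangle=\varphi_0(p)$. By \eqref{whit},
\[
\frac{\|\kappa_p\|^2}{\varphi_0(p)^2}=\frac{\mathcal K_{z,z'}(p,p)}{\varphi_0(p)^2}=\frac d{dp}\,\frac{W_{s_0+1,\nu}(p)}{W_{s_0,\nu}(p)}\longrightarrow1 .
\]
Here we used the expansion $W_{s,\nu}(p)=p^se^{-p/2}(1+O(1/p))$, which holds in a sector and may therefore be differentiated. So the projection onto $H\ominus\C\kappa_p$ tends to the projection onto $H\ominus\C\varphi_0$ in Hilbert--Schmidt norm. By Theorem \ref{t-SS}, the vacua converge up to phases, and their laws converge in total variation. By Lemma \ref{l-basis}, this means that $\Wh^p_{z,z'}\to\Wh_{z-1,z'-1}$ in total variation.

Since $\Theta_p\to1$ almost surely, \eqref{Wp} shows that $\Wh_{z-1,z'-1}$ is proportional to $F\cdot\PP_{-1}$. Substituting this back into \eqref{Wp} proves (i) for one positive point.

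The reflection $x\mapsto-x$ takes $\Wh_{z,z'}$ to $\Wh_{-z,-z'}$, which gives (i) for one negative point. The general case follows by induction from \eqref{camp}, because $\Theta_p(X\cup t)=\Theta_p(\{t\})\,\Theta_p(X)$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
By (i), $\Wh^\p_{z,z'}$ is equivalent to $\Wh_{z-k,z'-k}$. Also $\Wh_{z,z'}=\Wh_{z',z}$. It remains to show that if $\Wh_{z,z'}$ and $\Wh_{w,w'}$ are not mutually singular, then $\{z,z'\}=\{w,w'\}$.

By Theorem \ref{t-dich}, the function $|\mathcal K_{z,z'}|-|\mathcal K_{w,w'}|$ lies in $L^2(\R^2)$. So its $L^2$-norm over $[-\delta,\delta]^2$ tends to zero with $\delta$. By scaling and Fatou's lemma, the limits in Lemma \ref{l-tail} have the same moduli for the two pairs.

The first limit is a positive constant times $\xi+\nu^2\xi^3/6+\cdots$. It determines $\nu^2$, and then $\varsigma$. The square of the second limit and its derivative at $\xi=0$ then determine $\cos^2\pi a$ and $\sin\pi a\cos\pi a$. So they determine $a$ modulo $\Z$. Thus $\{w,w'\}=\{z+j,z'+j\}$ for some $j\in\Z$. If $j\ne0$, the measures are singular by Lemmas \ref{l-basis} and \ref{l-sing}. Hence $j=0$.
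\end{proof}

\section{Appendix}

Put $\alpha_n=\sqrt{(z+n)(z'+n)}$ and $\gamma_n=\sqrt{\Gamma(z+n)\Gamma(z'+n)}$. By the reflection formula, $\Gamma(1-z-n)\Gamma(1-z'-n)=\pi^2/(\varsigma\gamma_n)^2$.

\begin{proof}[Proof of Lemma \ref{l-basis}]
The contiguous relation
\[
xW_{s,\nu}=W_{s+1,\nu}+2sW_{s,\nu}+\bigl((s-\tfrac12)^2-\nu^2\bigr)W_{s-1,\nu}
\]
gives, on both half-lines,
\begin{equation}\label{rec}
x\varphi_n=\alpha_n\varphi_{n+1}+2s_n\varphi_n+\alpha_{n-1}\varphi_{n-1}.
\end{equation}

\emph{Orthonormality.} For complex $z,z'$ with $|\operatorname{Re}\nu|<\frac12$, and for $x>0$, put
\[
f_n(x)=\frac{x^{\nu-1/2}W_{s_n,\nu}(x)}{\Gamma(z+n)},\qquad f_n(-x)=\frac{x^{\nu-1/2}W_{-s_n,\nu}(x)}{\Gamma(1-z'-n)} .
\]
Let $f_n^\sharp$ be the same function with $z$ and $z'$ exchanged. By \cite[3.384(9)]{GR},
\[
\int_\R f_n(x)e^{-itx}dx=(\tfrac12+it)^{-z-n}(\tfrac12-it)^{z'+n-1}.
\]
For $|\operatorname{Re}\nu|<\frac14$ both $f_n$ and $f_m^\sharp$ lie in $L^2$, and Parseval's identity gives
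\[
\int_\R f_nf_m^\sharp\,dx=\frac1{2\pi}\int_\R\Bigl(\frac{1/2-it}{1/2+it}\Bigr)^{n-m}\frac{dt}{1/4+t^2}=\delta_{nm}.
\]
The left side is analytic for $|\operatorname{Re}\nu|<\frac12$, so the identity holds for all admissible pairs. By the reflection formula, on both half-lines,
\[
f_nf_m^\sharp=\frac{\gamma_n\gamma_m}{\Gamma(z+n)\Gamma(z'+m)}\,\varphi_n\varphi_m .
\]
The constant equals $1$ when $n=m$. So the $\varphi_n$ are orthonormal.

\emph{Completeness.} Since $\alpha_n\sim|n|$, the Jacobi operator \eqref{rec} is essentially self-adjoint, by Carleman's criterion. Hence the closed span of the $\varphi_n$ reduces multiplication by $x$, and has the form $L^2(S)$. Since $\varphi_0\ne0$ almost everywhere, it is all of $L^2(\R)$.

\emph{The kernel.} Put
\[
C_k(x,y)=\alpha_k\,\frac{\varphi_{k+1}(x)\varphi_k(y)-\varphi_k(x)\varphi_{k+1}(y)}{x-y}.
\]
By \eqref{phi} and \eqref{whit}, $\mathcal K_{z+k,z'+k}(x,y)=\sgn(x)\sgn(xy)^kC_k(x,y)$. First correlation functions are non-negative, so $\sgn(x)C_k(x,x)\ge0$ for all $k$. By \eqref{rec}, $C_k(x,y)-C_{k-1}(x,y)=\varphi_k(x)\varphi_k(y)$. Telescoping on the diagonal gives
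\[
\sum_{n\le0}\varphi_n(x)^2\le\mathcal K_{z,z'}(x,x)\quad(x>0),\qquad\sum_{n\ge1}\varphi_n(x)^2\le\mathcal K_{z,z'}(x,x)\quad(x<0).
\]
The right side is integrable away from the origin.

Let $\Pi$ be the projection onto the closed span of $\{\varphi_n:n\le0\}$. The last inequalities show that $\chi_\Lambda(\Pi-\chi_-)$ is Hilbert--Schmidt for local $\Lambda$. So $\Pi-\chi_-$ is an integral operator. By \eqref{rec}, on finite combinations of the $\varphi_n$ we have
\[
[x,\Pi]=\alpha_0\bigl(\langle\cdot,\varphi_0\rangle\varphi_1-\langle\cdot,\varphi_1\rangle\varphi_0\bigr).
\]
Multiply this on both sides by $(x-i)^{-1}$ and compare kernels. It follows that $\Pi-\chi_-$ has kernel $C_0$, that is, $\Pi=\widehat{\mathcal K}_{z,z'}$. Non-degeneracy holds because $\varphi_0\in H$ and $\varphi_1\in H^\perp$ are non-zero almost everywhere. The assertion for general $k$ follows by shifting the parameters.
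\end{proof}

\begin{proof}[Proof of Lemma \ref{l-tail}]
Let $\nu\ne0$. As $x\to0^+$,
\[
x^{-1/2}W_{s,\nu}(x)=\frac{\Gamma(-2\nu)}{\Gamma(\frac12-s-\nu)}\,x^\nu+\frac{\Gamma(2\nu)}{\Gamma(\frac12-s+\nu)}\,x^{-\nu}+O(x^{1-|\operatorname{Re}\nu|}).
\]
With the same error term, this gives
\[
\varphi_n(x)\approx A_n\sin\pi z\;x^\nu+B_n\sin\pi z'\;x^{-\nu},\qquad\varphi_n(-x)\approx\varsigma\,(A_nx^\nu+B_nx^{-\nu}),
\]
where
\[
A_n=\frac{(-1)^n\Gamma(-2\nu)\Gamma(z+n)}{\pi\gamma_n},\qquad B_n=\frac{(-1)^n\Gamma(2\nu)\Gamma(z'+n)}{\pi\gamma_n}.
\]
We have $\alpha_0(A_1B_0-A_0B_1)=-2\nu\,\Gamma(2\nu)\Gamma(-2\nu)/\pi^2=1/(\pi\sin2\pi\nu)$. Substitute into \eqref{whit}. Up to an error $O(\delta^{1-2|\operatorname{Re}\nu|})$, which tends to zero, we obtain
\[
\frac{\varsigma^2(e^{\nu\xi}-e^{-\nu\xi})}{\pi\sin2\pi\nu}\quad(y>0),\qquad\frac{\varsigma(\sin\pi z\;e^{\nu\xi}-\sin\pi z'\;e^{-\nu\xi})}{\pi\sin2\pi\nu}\quad(y<0).
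\]
These are the stated expressions, since $z=a+\nu$ and $z'=a-\nu$.

Now fix $a$. The kernel for $y>0$, and the kernel divided by $\varsigma$ for $y<0$, are entire functions of $\nu$. The convergence is uniform on a small circle around $\nu=0$. The maximum principle gives the case $\nu=0$.
\end{proof}

\end{document}
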